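\documentclass[a4paper,UKenglish]{lipics-v2021}

\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\lt}{\mathrel{\triangleleft}}
\newcommand{\PS}{\mathsf{PSPACE}}
\newcommand{\add}{\mathsf{add}}

\title{Liveness for Generalized Timed Automata: The Decidability Frontier Beyond Safety}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Liveness for GTA Beyond Safety}
\authorrunning{Claude}
\Copyright{Claude}
\keywords{timed automata, future clocks, liveness, decidability, MITL model checking}
\ccsdesc[500]{Theory of computation~Timed and hybrid models}
\nolinenumbers
\hideLIPIcs

\begin{document}
\maketitle

\begin{abstract}
Generalized timed automata (GTA) extend timed automata with future clocks, which predict the time to a later event. Model checking Metric Interval Temporal Logic (MITL) over GTA reduces to their liveness problem, which is undecidable in general. Akshay, Gastin, Govind and Srivathsan solved it for \emph{safe} GTA, in which a future clock that is compared with another one cannot be released before it expires.

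We determine how much of this hypothesis is needed. Fix which future clocks are \emph{free}, that is, may be released at any value. Fix also which pairs of future clocks may be compared, either by order only or with arbitrary constants. Call a pair \emph{critical} if both clocks are free and arbitrary constants are allowed. Liveness is $\PS$-complete if there is no critical pair, or a single one whose clocks are compared with no other future clock. It is $\Sigma^1_1$-complete in every other case. In particular, safety can be dropped altogether when future clocks are compared only by order, or when there are only two of them. We also show that the zone-graph criterion known for safe GTA remains correct exactly when no two free clocks may be compared.
\end{abstract}

\section{Introduction}

The clocks of a timed automaton~\cite{AD94} record how long ago something happened. Generalized timed automata (GTA)~\cite{AGGJS23} add \emph{future clocks}, which play the role of timers~\cite{Dill89}. When a future clock is \emph{released} it receives an arbitrary non-positive value, and it then grows with time until it expires at $0$. Akshay, Gastin, Govind and Srivathsan~\cite{AGGS24} used these clocks to translate MITL~\cite{AFH96} concisely into GTA. Model checking then becomes a \emph{liveness} question: does a given GTA have an accepting run along which time diverges?

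The difficulty comes from diagonal constraints between future clocks. Writing $[z]$ for the release of $z$, the program
\[
  [z];\ x-z=1;\ [x];\ x-z=0
\]
postpones the expiry of $x$ by one time unit. With three future clocks, such programs simulate two counters, so even reachability is undecidable~\cite[Theorem~9]{AGGJS23}. The known algorithms therefore assume that the GTA is \emph{safe}: a future clock that is compared with another future clock is released only when its value is $0$ or $-\infty$ (undefined). Reachability for safe GTA was solved in~\cite{AGGJS23}. Liveness was solved in~\cite[Theorem~13]{AGGS24}, which shows that a suitable cycle in the zone graph can be iterated forever. We call that theorem the \emph{cycle criterion}. An SCC-based liveness algorithm has since been implemented in the tool \textsc{Tempora}~\cite{Tempora}.

Safety excludes natural models. An earliest-deadline-first scheduler compares deadlines with guards $x\le y$, and it discards a deadline when the job finishes early. The resulting GTA is not safe, yet it has no evident way of counting. This raises the question of where decidability really ends.

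We describe a class of GTA by a \emph{signature}, which is a graph on the future clocks. A clock is \emph{guarded} if it is released only when it is undefined or within a constant of its expiry. It is \emph{free} if its releases are unrestricted. An \emph{order} edge permits comparisons $x-y\lt 0$, and a \emph{metric} edge permits comparisons $x-y\lt c$ for all $c$. An edge is \emph{critical} if it is metric and joins two free clocks. History clocks are never restricted. We classify all signatures (Table~\ref{tab}).

\begin{itemize}
\item Liveness is $\PS$-complete if there is no critical edge, or exactly one whose ends have no other neighbour. We call these signatures \emph{tame}. For every other signature, liveness is $\Sigma^1_1$-complete and reachability is undecidable (Theorem~\ref{thm:main}). Hence MITL model checking is decidable exactly for the tame signatures.
\item The cycle criterion holds for a signature if and only if no edge joins two free clocks (Theorem~\ref{thm:cycle}). This is the weakest hypothesis on the signature that can replace safety in the theorem of~\cite{AGGS24}.
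\end{itemize}

\begin{table}[h]
\centering\small
\begin{tabular}{llll}
\hline
Edges between free clocks & Cycle criterion & Untimed languages & Liveness\\
\hline
none (includes safe GTA) & holds & $\omega$-regular & $\PS$-complete\\
some, but none critical & fails & $\omega$-regular & $\PS$-complete\\
one critical edge, isolated & fails & not all $\omega$-regular & $\PS$-complete\\
all other cases & fails & not all $\omega$-regular & $\Sigma^1_1$-complete\\
\hline
\end{tabular}
\caption{The classification. An edge is isolated if its ends have no other neighbour.}
\label{tab}
\end{table}

Several ingredients come from earlier work. We use the infinite-index bisimulation of~\cite{AGGS24}. The increment program above, and the observation that it yields non-regular languages, are from~\cite{AGGJS23}. Infinite chains of order constraints are a familiar obstacle in constraint LTL~\cite{DD07}, and we detect them with a breakpoint construction in the style of~\cite{MH84}. A decidability frontier for updates of ordinary clocks is drawn in~\cite{BDFP04}, and the case of a single updatable clock is shown decidable in~\cite{LWY18}. In our setting, a critical pair holds \emph{two} unrelated unbounded values, and other future clocks can hold many more. The main work is to show that one counter suffices for all of them.

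\subparagraph*{Organization of the paper.}
Section~\ref{sec:prelim} recalls GTA and defines signatures. Section~\ref{sec:tame} decides liveness for tame signatures, and Section~\ref{sec:hard} shows that no other signature is decidable. Section~\ref{sec:cycle} treats the cycle criterion. Numbered results of~\cite{AGGJS23,AGGS24} refer to the arXiv versions.

\section{Preliminaries}\label{sec:prelim}

Let $X=X_H\uplus X_F$ be a finite set of \emph{history} and \emph{future} clocks. A \emph{valuation} $v$ maps history clocks to $[0,+\infty]$, future clocks to $[-\infty,0]$, and the extra symbol $0$ to $0$. An \emph{atom} is a constraint $u-u'\lt c$, where $u,u'\in X\cup\{0\}$, ${\lt}\in\{<,\le\}$ and $c\in\mathbb Z\cup\{\pm\infty\}$. A \emph{guard} is a conjunction of atoms.

As in~\cite{AGGJS23}, we put $(+\infty)+(-\infty)=+\infty$. We need two consequences of this convention. First, if the constant or one side of an atom is infinite, its truth depends only on which clocks are infinite. Second, for finite $c$, the guard $x-y=c$, short for $x-y\le c\wedge y-x\le -c$, forces both clocks to be finite.

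\smallskip\noindent\textbf{GTA syntax.}
A \emph{program} is a sequence of guards, changes $[R]$ with $R\subseteq X$, and renamings, which permute $X_H$ and $X_F$. A GTA has a finite set of states, some of them accepting, and finitely many transitions, each labelled by a letter and a program. It also has a set of initial states, each with an initial guard. Constants are written in binary. We let $M$ be the largest absolute value of a finite constant, or $1$ if that is larger.

\smallskip\noindent\textbf{GTA semantics.}
A run starts in an initial state with a valuation satisfying its guard, and alternates delays and transitions. A delay adds the same $\delta\ge0$ to all clocks, provided that future clocks stay non-positive. A transition executes its program in zero time. Guards must hold when they are met. A change $[R]$ \emph{resets} the history clocks of $R$ to $0$ and \emph{releases} the future clocks of $R$ to arbitrary values in $[-\infty,0]$.

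\smallskip\noindent\textbf{Liveness problem.}
An infinite run is \emph{accepting} if it visits accepting states infinitely often, and \emph{non-Zeno} if the sum of its delays diverges. The \emph{untimed language} is the set of letter sequences of accepting non-Zeno runs. \emph{Liveness} asks whether it is non-empty. \emph{Reachability} asks whether some finite run ends in a given state.

\begin{definition}[Signature]
A \emph{signature} is a simple undirected graph on $X_F$. Each vertex is marked \emph{guarded} or \emph{free}, and each edge is marked \emph{order} or \emph{metric}. A GTA \emph{respects} the signature if the following hold.
\begin{enumerate}
\item If an atom $x-y\lt c$, with distinct $x,y\in X_F$ and finite $c$, occurs in a program or an initial guard, then $\{x,y\}$ is an edge. If it is an order edge, then $c=0$.
\item In every execution of a program, a guarded clock has its value in $[-M,0]\cup\{-\infty\}$ whenever it is released. For instance, a guard $y\ge -c$ or $y=-\infty$ may precede each release of $y$.
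\item Every renaming is an automorphism of the marked graph.
\end{enumerate}
An edge is \emph{critical} if it is metric and both its ends are free. The signature is \emph{tame} if it has no critical edge, or exactly one whose ends have no other neighbour.
\end{definition}

In a safe GTA~\cite{AGGJS23,AGGS24}, the future clocks that are compared with other future clocks form a set $X_D$. These clocks are released only at $0$ or $-\infty$, and renamings preserve $X_D$. Such a GTA respects the signature in which $X_D$ is a metric clique of guarded clocks and all other clocks are free and isolated. Safety also requires history clocks to start at $0$ or $+\infty$. We do not need that assumption.

\smallskip\noindent\textbf{Tools.}
For an integer $N\geq 1$, write $v\approx_N v'$ when the following hold:
\begin{itemize}
\item $v$ and $v'$ agree on all atoms $u\lt c$ with $c$ infinite or $c\le N$;
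\item they agree on all atoms $u-u'\lt c$ with $c$ infinite or $|c|\le N$;
\item they order in the same way the fractional parts of the clocks with values in $(-\infty,N]$.
\end{itemize}
This equivalence retains the integer parts of all future clocks, so its index is infinite. The proof of the next lemma makes no use of safety.

\begin{lemma}[{\cite[Lemma~8]{AGGS24}}]\label{lem:bisim}
If $v\approx_N v'$, then $v$ and $v'$ satisfy the same guards with finite constants in $[-N,N]$. Each delay, reset or release from $v$ can be matched by a delay, or by the same reset or release, from $v'$, with $\approx_N$-equivalent results.
\end{lemma}

We also use two facts on counter automata. Non-emptiness of one-counter B\"uchi automata, with updates in $\{-1,0,1\}$ and zero tests, is in $\mathsf{NL}$~\cite{DG09}. Whether a nondeterministic two-counter machine has a computation that visits its initial location infinitely often is $\Sigma^1_1$-hard~\cite{AH94}.

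\section{Liveness for tame GTA}\label{sec:tame}

Fix a tame signature and a GTA $\Aa$ that respects it. Let $K$ consist of the ends of the critical edge, with $K=\emptyset$ if there is none, and let $Y=X_F\setminus K$. No edge joins $K$ to $Y$, and every edge between free clocks of $Y$ is an order edge.

\subparagraph*{Overview of the solution.}
We first remove the clocks of $Y$. Their expiry times are treated as unknowns in a growing system of difference constraints, and an unknown is eliminated when its clock is released. Since there is no critical edge in $Y$, the constants of this system stay bounded. Solvability of all finite parts does not imply solvability of the whole system, but we show that the missing requirement is a B\"uchi condition.

We then turn to the two clocks of $K$. The one released more recently has only been compared with the other and with the past, so its value can be revised afterwards. We use this freedom to keep it close to $0$ or close to the other clock. One counter then describes both.

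\subparagraph*{One instruction at a time.}
A \emph{machine} is a finite graph with initial states and accepting edges. An edge may carry a letter, and it carries at most one of the following instructions:
\begin{itemize}
\item delay, test an atom, or reset a history clock;
\item \emph{start} a future clock that is currently $-\infty$, with an arbitrary finite value;
\item \emph{stop} a finite future clock, that is, set it to $-\infty$.
\end{itemize}
Time passes only in delays. Initially all clocks are infinite. The state records which clocks are finite, so we may assume that every tested atom has a finite constant and two distinct finite sides. A run is accepting if it takes accepting edges infinitely often. Our machines are exponentially large but \emph{succinct}: they have polynomially many clocks, their states and constants have polynomially many bits, and their initial states and edges are recognizable in polynomial space.

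The GTA gives a succinct machine with the same untimed language, which we also call $\Aa$. A transition becomes a delay followed by the instructions of its program. A release becomes a stop, if the clock is finite, and an optional start. Renamings are accumulated in the state, as in~\cite[Remark~2]{AGGS24}. Since they are automorphisms, the tests still follow the signature, and guarded clocks are stopped only at values in $[-M,0]$. A non-accepting initial loop of delays and resets produces any valuation of the history clocks. On leaving it, the machine starts some future clocks and tests an initial guard.

At global time $\tau$, the \emph{date} of a finite clock $u$ is $\tau-v(u)$. The date of $0$ is $\tau$, and that of a history clock is the time of its last reset. An atom $u-u'\lt c$ says that $\mathrm{date}(u')-\mathrm{date}(u)\lt c$.

Each start of a future clock creates an \emph{instance} $\alpha$, which is \emph{live} until it \emph{dies} at the next stop of that clock. The date of the clock is constant in the meantime. We call it the \emph{deadline} $d_\alpha$. An instance is free or guarded according to its clock.

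\subparagraph*{The system of deadlines.}
Until Proposition~\ref{prop:elim}, instances are those of clocks in $Y$. Fix an infinite path of $\Aa$ and its delays, and let $\tau_n$ be the time after $n$ steps. For each guarded instance $\alpha$ that dies, say at step $n$, fix a number $\theta_\alpha\in[\tau_n,\tau_n+M]$. The numbers $\tau_n$ and $\theta_\alpha$ are the \emph{known dates}. The system $S_n$ has the deadlines as unknowns and consists of:
\begin{itemize}
\item $\tau_i\le d_\alpha$, whenever $\alpha$ is live after step $i\le n$;
\item the constraint on dates expressed by each test, among the first $n$ steps, that mentions a clock of $Y$;
\item $d_\alpha=\theta_\alpha$, for each guarded $\alpha$ that has died by step $n$.
\end{itemize}
As no edge joins $K$ to $Y$, these constraints mention only unknowns and known dates. A solution of $S=\bigcup_nS_n$ gives values to the clocks of $Y$ that are compatible with all instructions of the path. Conversely, every run solves its own system when each $\theta_\alpha$ is the true deadline.

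A constraint between two free instances has the form $d_\alpha\lt d_\beta$. Let $\sqsubseteq$ be the reflexive and transitive closure of the set of pairs $(\alpha,\beta)$ of free instances so constrained in $S$. A guarded instance is related only to itself. Call the path \emph{grounded} if every instance $\beta$ dies and has only finitely many instances $\alpha\sqsubseteq\beta$. This property does not depend on the known dates.

\begin{lemma}\label{lem:compact}
Suppose that $\tau_n\to\infty$. Then $S$ has a solution if and only if the path is grounded and every $S_n$ has a solution.
\end{lemma}

\begin{proof}
Suppose that $S$ has a solution. An instance that never dies would have a deadline above every $\tau_n$. If $\alpha\sqsubseteq\beta$, then $\alpha$ is started at a time at most $d_\alpha\le d_\beta$, and only finitely many steps take place by time $d_\beta$. Hence the path is grounded.

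For the converse, all guarded instances die, so we substitute $\theta_\alpha$ for their deadlines. The remaining system has three properties.
\begin{enumerate}
\item Every finite subsystem has a solution.
\item Every unknown occurs in finitely many constraints.
\item Every constraint involving unknowns either orders two of them, or bounds one of them by a number from a set $R$. This set is unbounded above and has finitely many points in each bounded interval.
\end{enumerate}
For the third property, let $R$ consist of the known dates shifted by integers in $[-M,M]$, and use $\tau_n\to\infty$. We show that any one unknown $d_\beta$ can be given a value so that the properties persist, with that value added to $R$. Doing so for each unknown in turn solves $S$.

Let $T_0\subseteq T_1\subseteq\cdots$ be finite subsystems that exhaust the system. Choose $T_0$ to contain all constraints on the finitely many remaining unknowns $d_\alpha$ with $\alpha\sqsubseteq\beta$. Let $I_m$ be the set of values of $d_\beta$ in solutions of $T_m$. These sets are non-empty and decrease with $m$.

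Eliminating the other unknowns shows that $I_m$ is the interval defined by the chains $r\lt\cdots\lt d_\beta$ and $d_\beta\lt\cdots\lt r$ of $T_m$, with $r\in R$. So its finite endpoints belong to $R$. All chains of the first kind lie in $T_0$, and there is at least one. Thus all $I_m$ have the same finite left endpoint $\ell$.

Let $r$ be the least point of $R$ above $\ell$. Each $I_m$ either equals $\{\ell\}$ or contains $(\ell,r)$. Since the $I_m$ decrease, they have a common point, which we assign to $d_\beta$.
\end{proof}

\begin{lemma}\label{lem:break}
There is a B\"uchi automaton, with states of polynomial size, that reads a path of $\Aa$ and accepts exactly when the path is grounded.
\end{lemma}

\begin{proof}
Define $\sqsubseteq_n$ like $\sqsubseteq$, but from $S_n$. After $n$ steps the automaton stores the restriction of $\sqsubseteq_n$ to the live instances, together with a set $B$ of live instances, initially empty. When $B$ is empty it signals a \emph{breakpoint}. The instances live at that moment become the \emph{marked} ones and are put in $B$. Until the next breakpoint, $B$ consists of the live instances that are $\sqsubseteq_n$-below a marked instance, live or dead.

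These data can be updated because a new constraint involves only live instances. One adds the new pair, closes the relation transitively, and closes $B$ downwards. A dying instance is deleted. The automaton accepts if there are infinitely many breakpoints.

If the path is grounded, finitely many instances lie below the marked ones and they all die. So there is always a next breakpoint.

Conversely, take an instance $\beta$ and two consecutive breakpoints $n<m$ after its start. Let $C$ consist of the instances started by step $n$, together with those that are $\sqsubseteq_m$-below an instance live at step $n$. All members of $C$ are dead at step $m$, so all their constraints belong to $S_m$. An instance that is dead at step $n$ shares constraints only with instances started by step $n$. Hence the finite set $C$ is downward closed for $\sqsubseteq$, and it contains $\beta$.
\end{proof}

\subparagraph*{Eliminating the clocks of $Y$.}
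It remains to check, while the run is being read, that every $S_n$ is solvable.

\begin{proposition}\label{prop:elim}
One can construct a succinct machine $\Bb$ with the same untimed language as $\Aa$, all of whose accepting runs are non-Zeno. Its future clocks are those of $K$ and some \emph{short} clocks. A short clock is only started with values in $[-M,0]$ and is never compared with a clock of $K$.
\end{proposition}

\begin{proof}
The machine $\Bb$ follows a path of $\Aa$, using finitely many steps for each step of $\Aa$.

\emph{Storing dates.} There are $O(|X|)$ registers, each made of a history clock and a short clock. To store the current time $\tau$ in a register, $\Bb$ stops the short clock if necessary and resets the history clock. To guess a date in $[\tau,\tau+M]$, it starts the short clock with a value in $[-M,0]$. We regard this start and the accompanying test as a single instruction.

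A delay of $\Aa$ is simulated by a sequence of delays. Between them, $\Bb$ may stop a short clock whose value is $0$ and reset the history clock of the same register. This lets time continue without changing the stored date. Thus every stored date is the date of a clock of $\Bb$, and $\Bb$ can branch on any comparison $\theta-\theta'\lt c$ of stored dates.

Each finite history clock of $\Aa$ is represented by a pointer to a register, and a new date is always stored in a register to which nothing points. With this representation, instructions that do not mention $Y$ are executed directly.

\emph{The summary.} After $n$ steps of $\Aa$, the machine holds a conjunction $D_n$ equivalent to $S_n$ with the deadlines of dead instances existentially quantified. It has at most one difference constraint for each ordered pair of live instances. For each live instance it has at most one lower and one upper bound, each of the form $\theta+c$ with $\theta$ a known date. Constants, strictness and pointers to dates are kept in the state. The updates are as follows.
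\begin{itemize}
\item New constraints are added. When two constraints compete for the same place, the stronger one is kept. Deciding which is stronger takes at most a comparison of stored dates.
\item When a guarded instance $\alpha$ dies, $\Bb$ guesses $\theta_\alpha$ and substitutes it for $d_\alpha$.
\item When a free instance $\alpha$ dies, $\Bb$ eliminates $d_\alpha$ by the Fourier--Motzkin rule. The constraints on $d_\alpha$ are replaced by all sums of one that bounds it from below and one that bounds it from above.
\end{itemize}
A resulting constraint with no unknown, or with the same unknown on both sides, is checked at once. If it is false, $\Bb$ blocks.

The constants stay bounded because of the following invariant. \emph{If exactly $j\in\{0,1,2\}$ of the two sides of a constraint are not deadlines of free instances, then its constant satisfies $|c|\le jM$.} This holds for new constraints, since $Y$ has no critical edge. Substitution does not change $j$. In a Fourier--Motzkin sum, each summand has the free deadline $d_\alpha$ as one side. Its constant is therefore $0$ if its other side is free, and at most $M$ in absolute value otherwise. So the sum satisfies the invariant too.

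After each step, $\Bb$ checks that $D_n$ is solvable. This means that no simple cycle of constraints between unknowns is contradictory, and neither is any simple chain from a lower bound to an upper bound. By a shortest-path computation, the check reduces to polynomially many comparisons of stored dates, with constants of absolute value at most $2M(|X|+1)$. We obtain the following property.
\begin{quote}
$(\ast)$\quad For given delays and guesses $\theta_\alpha$, the machine $\Bb$ can follow the first $n$ steps of a path exactly when they can be executed on the clocks outside $Y$ and $S_n$ is solvable.
\end{quote}

\emph{Acceptance.} The machine also runs the automaton of Lemma~\ref{lem:break}. It waits in turn for an accepting edge of $\Aa$, for a breakpoint, and for one time unit to elapse on an extra history clock. It takes an accepting edge whenever it completes such a round. Accepting runs of $\Bb$ are therefore non-Zeno and follow grounded accepting paths of $\Aa$.

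By $(\ast)$ and Lemma~\ref{lem:compact}, each accepting run of $\Bb$ yields an accepting non-Zeno run of $\Aa$ with the same letters. In the other direction, $\Bb$ follows such a run of $\Aa$ by guessing the true deadlines. The same two statements show that it never blocks and that it accepts.
\end{proof}

\subparagraph*{Two clocks, one counter.}
Let $N\ge M$ bound the constants of $\Bb$. Suppose that $K=\{x,z\}$, and write $\hat u=-v(u)$ for the time left on a future clock $u$. When both clocks of $K$ are finite, let $y$ be the \emph{younger} one, which was started last, and $o$ the \emph{older} one. We record in the state which is which.

An \emph{adjustment} adds an integer to $\hat y$ and changes nothing else. It is allowed when $x$ and $z$ are finite and one of the conditions
\[
 \hat y>N\ \wedge\ \hat y-\hat o>N,
 \qquad\qquad
 \hat y>N\ \wedge\ \hat o-\hat y>N
\]
holds both before and after it. Adjustments never count as accepting edges.

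\begin{lemma}\label{lem:sound}
Allowing adjustments does not change the untimed language of $\Bb$.
\end{lemma}

\begin{proof}
Take an accepting run with adjustments. Its time diverges, because of the extra history clock. Consider its first adjustment, which at time $\tau$ changes the deadline of the younger instance $\beta$ from $d$ to $d'$. Both $d$ and $d'$ exceed $\tau+N$.

Since its start, $\beta$ has been compared only with dates at most $\tau$ and with the present older instance. These tests have the same outcomes for $d$ and for $d'$, and all delays so far are legal for both. So we can give $\beta$ the deadline $d'$ from its start and delete the adjustment.

Repeat this for all adjustments in chronological order. An instance $\beta$ is adjusted only while the instance that was older at its start is still live. The deadline of that older instance does not change while $\beta$ is live. As time diverges, one of the two dies after finitely many steps, so $\beta$ is adjusted finitely often. Thus every position of the run is modified finitely often, and the limit is an accepting run without adjustments.
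\end{proof}

Call a configuration \emph{narrow} if at most one clock of $K$ is finite, or $\hat y\le N+1$, or $|\hat y-\hat o|\le N+1$. We insert a non-accepting delay loop in each delay edge, so that delays can be split. A \emph{move} is one of the following:
\begin{itemize}
\item a step of $\Bb$, where a delay has length at most $1$;
\item an adjustment;
\item an \emph{adjusted stop}, which is an adjustment followed by a step of $\Bb$ that stops $o$.
\end{itemize}
The intermediate configuration of an adjusted stop is not counted as visited.

\begin{lemma}\label{lem:narrow}
Every accepting run of $\Bb$ can be turned into an accepting sequence of moves that has the same letters and visits only narrow configurations.
\end{lemma}

\begin{proof}
Split the delays into pieces of length at most $1$. Suppose that a clock $y\in K$ is started while the other clock $o$ is finite. If $\hat y\le N+1$ or $|\hat y-\hat o|\le N$, this remains true until one of the two is stopped, and we change nothing.

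Otherwise, start $y$ with a substitute for $\hat y$. The substitute differs from the true value by an integer and lies on the same side of $\hat o$, at a distance in $(N,N+1]$. It is either greater than $\hat o+N$ or at least the true value. So, while $o$ is live and the true value exceeds $N$, the substitute exceeds $N$ too. During that time all tests have the same outcomes and all delays are legal.

Keep the substitute until the first of the following events.
\begin{itemize}
\item The clock $y$ is stopped. Then nothing more is needed.
\item The clock $o$ is stopped. We restore the true value by an adjusted stop.
\item A delay brings the true value down to at most $N+1$. It still exceeds $N$, so an adjustment restores it.
\end{itemize}
All configurations visited in this way are narrow.
\end{proof}

\begin{theorem}\label{thm:upper}
Given a tame signature and a GTA that respects it, liveness can be decided in polynomial space. If there is no critical edge, the untimed language is $\omega$-regular.
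\end{theorem}

\begin{proof}
We take the quotient of $\Bb$ by $\approx_N$. The \emph{shape} of a valuation consists of:
\begin{itemize}
\item the truth values of the atoms that do not mention $K$ and whose constant is infinite or lies in $[-N,N]$;
\item which clocks of $K$ are finite, and which of them have integer values;
\item the order of the fractional parts of all clocks with values in $(-\infty,N]$.
\end{itemize}
A shape has polynomially many bits. Finite short clocks lie in $[-N,0]$, so the shape determines their integer parts. If $K=\emptyset$, the shape determines the $\approx_N$-class. By Lemma~\ref{lem:bisim}, the quotient is then a finite B\"uchi automaton with silent moves, and its non-emptiness can be tested on the fly in polynomial space.

Now let $K=\{x,z\}$. A class is given by a shape and by the integers $a=\lfloor\hat x\rfloor$ and $b=\lfloor\hat z\rfloor$, where we put $0$ for an infinite clock. Indeed, the atoms between finite clocks that are at most $N$ are determined by integer parts and the order of fractional parts. A history clock above $N$ exceeds every future clock by more than $N$.

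Adding an integer to $\hat x$ or $\hat z$ preserves the shape, so $\approx_N$ is also a bisimulation for adjustments. Consider the graph whose vertices are pairs of a state and a narrow class, with an edge whenever some representative has the corresponding move. Its paths lift to runs with adjustments. By Lemmas~\ref{lem:sound} and~\ref{lem:narrow}, it has an accepting path exactly when $\Bb$ has an accepting run.

Fix a kind of move, and the states and shapes before and after it. The move then relates $(a,b)$ to $(a',b')$ by a Boolean combination of constraints $p\le c$ and $p-p'\le c$, where $p,p'\in\{a,b,a',b'\}$ and $|c|\le N+2$. The cases are as follows.
\begin{itemize}
\item A delay gives $a'=a-\epsilon$ and $b'=b-\epsilon'$, for those $\epsilon,\epsilon'\in\{0,1\}$ that the two shapes permit.
\item A test depends only on the shape and on comparisons of $a$, $b$ and $a-b$ with such constants.
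\item Starting a clock of $K$ gives it an arbitrary integer part, and stopping it gives $0$. Starts, stops and resets leave the other integers of the pair unchanged.
\item An adjustment, or an adjusted stop, compares the old and the new value of $\hat y$ with $N$ and with $\hat o\pm N$.
\end{itemize}
The conditions on shapes amount to solvability of systems of difference constraints, and can be decided in polynomial space.

Let a counter $n$ hold $\lfloor\hat o\rfloor$. If fewer than two clocks of $K$ are finite, let it hold $a+b$. In a narrow class, $\lfloor\hat y\rfloor$ equals $e$ or $n+e$ for some $|e|\le N+2$. We store $e$, and which of the two forms applies, in the state. After substitution, each move is a Boolean combination of comparisons of $n$, $n'$ and $n'-n$ with constants of absolute value at most $L=3N+6$.

A one-counter automaton simulates such a move as follows. For each of these three quantities it guesses either a value in $[-L,L]$, or that the quantity is above $L$, or that it is below $-L$. It checks that the guesses satisfy the Boolean combination. It verifies the guess on $n$ with at most $L+1$ decrements and a zero test, and then undoes the decrements. It changes the counter by unit steps, with a loop in the two unbounded cases. Finally, it verifies the guess on $n'$. It visits an accepting state only on completing a move that takes an accepting edge.

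The states of this automaton have polynomially many bits, and its transitions are recognizable in polynomial space. Running the $\mathsf{NL}$ algorithm of~\cite{DG09} on it therefore takes polynomial space.
\end{proof}

\section{The decidability frontier}\label{sec:hard}

We now show that tameness cannot be relaxed. The automata built in this section have no history clocks, no renamings, and no finite constants other than $0$ and $\pm1$. Future clocks that are not mentioned have the value $-\infty$ throughout.

\subparagraph*{A critical edge gives a counter.}
Let $\{x,z\}$ be critical. For $j=\pm1$, the program
\[
  \add_j:=\ [z];\ x-z=j;\ [x];\ x-z=0
\]
adds $j$ to $\hat x$, and blocks if the result would be negative. We use the initial guard $x=-1\wedge z=-1$, and give every transition a program of the form
\[
  z=0;\ P;\ \add_{+1};\ [z];\ z=-1 .
\]
Transitions then occur exactly at times $1,2,3,\dots$, so all infinite runs are non-Zeno. The final increment compensates for the next delay. Hence the value $A$ of $\hat x$ at the beginning of a transition is a counter, initially $0$. The program $P$ can increment it, decrement it, and test it with $x=0$ or $x<0$. In particular, we obtain the untimed language $\{a^nb^nc^\omega\mid n\ge1\}$, which is not $\omega$-regular.

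\begin{lemma}\label{lem:hard}
If a signature is not tame, then the GTA that respect it can simulate nondeterministic two-counter machines. This remains true if guarded clocks are released only at $0$ or $-\infty$.
\end{lemma}

\begin{proof}
There is a critical edge $\{x,z\}$. Either there is a second critical edge disjoint from it, or one of its ends has a further neighbour.

In the first case, let $\{x',z'\}$ be the second edge. Start with $x'=z'=-1$, and append the program $\add_{+1}$ for this pair to every transition. This leaves $z'=x'\le-1$, so the next delay is possible. The value $\hat x'$ is a second counter.

In the second case, let $y\ne z$ be a neighbour of $x$, exchanging $x$ and $z$ if necessary. Initially $y=-\infty$. A \emph{sweep} from $A=m\ge1$ begins with a transition in which $P$ is
\[
  y=-\infty;\ [y];\ x-y=0 .
\]
The following transitions test $y<0$, until one of them executes $y=0;\,[y];\,y=-\infty$ and ends the sweep. Including this last one, there are exactly $m$ of them, whatever they do to $A$.

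Let $p\in\{2,3\}$. Counting these $m$ transitions modulo $p$ in the state tests whether $p$ divides $m$. Adding $p-1$ to $A$ in each of them yields $A=pm$. If $p$ divides $m$, subtracting $p-1$ in every $p$-th one yields $A=m/p$. After one initial increment, we can thus represent counter values $(i,j)$ by $A=2^i3^j$, following Minsky~\cite{Minsky67}. Each machine instruction takes finitely many transitions.

The clock $y$ is compared with $x$ only by order, and it is released only at $0$ or $-\infty$. So the construction respects the signature, whatever the marks on $y$ and on $\{x,y\}$.
\end{proof}

Combining this with Section~\ref{sec:tame} gives the main result.

\begin{theorem}\label{thm:main}
Fix a signature, and consider the GTA that respect it, with any number of history clocks.
\begin{enumerate}
\item If the signature is tame, liveness and reachability are $\PS$-complete.
\item Otherwise, liveness is $\Sigma^1_1$-complete and reachability is undecidable, already without history clocks.
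\item All untimed languages are $\omega$-regular if and only if there is no critical edge.
\end{enumerate}
\end{theorem}

\begin{proof}
Reachability reduces to liveness within every signature. Add a transition from the target state to a new state, and make the new state the only accepting one. Give it a loop with the trivial program, and a loop $y=0;\,[y];\,y=-\infty$ for each future clock $y$. From this state every valuation has a non-Zeno run. Item~1 now follows from Theorem~\ref{thm:upper} and the $\PS$-hardness of reachability in timed automata~\cite{AD94}.

For item~2, Lemma~\ref{lem:hard} reduces halting of two-counter machines to reachability, and their recurrence problem~\cite{AH94} to liveness. Liveness is in $\Sigma^1_1$, since it asks for a sequence of transitions and real numbers that satisfies an arithmetical condition.

Item~3 follows from Theorem~\ref{thm:upper} and the language $\{a^nb^nc^\omega\mid n\ge1\}$ above.
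\end{proof}

\begin{corollary}
For GTA without renamings, liveness is $\PS$-complete under any one of the following restrictions on the diagonal constraints between future clocks:
\begin{itemize}
\item they all have the constant $0$;
\item they involve at most two clocks in total;
\item all but one of the clocks involved are guarded.
\end{itemize}
It is $\Sigma^1_1$-complete with three future clocks, even if one of them is released only at $0$ or $-\infty$.
\end{corollary}

\begin{corollary}
The problem whether all accepting non-Zeno runs of a GTA satisfy an MITL formula, in the pointwise semantics, is decidable for a signature if and only if the signature is tame.
\end{corollary}

\begin{proof}
By~\cite[Corollary~21]{AGGS24}, the negation of the formula is recognized by a safe GTA. Its synchronous product with the model, on disjoint clocks, respects the disjoint union of the two signatures. This union has no new critical edge, so Theorem~\ref{thm:upper} applies when the model's signature is tame. Conversely, a model satisfies the formula \emph{false} exactly when it has no accepting non-Zeno run.
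\end{proof}

\section{The cycle criterion beyond safety}\label{sec:cycle}

As in~\cite[Section~3]{AGGS24}, GTA in this section have no renamings. A node $(q,Z)$ of the \emph{zone graph} is reached by a sequence $\pi$ of transitions from an initial condition. The set $Z$ consists of the valuations reachable by $\pi$ followed by a delay.

Let $\preceq$ be a simulation in the sense of~\cite[Definition~5]{AGGS24}. This is a preorder on configurations with the same state. The larger configuration can match every transition of the smaller one, and every delay by some delay. Moreover, a future clock that is $-\infty$ in the smaller one is $-\infty$ in the larger one. We write $(q,Z)\preceq(q,Z')$ if every valuation of $Z$ is simulated by a valuation of $Z'$.

The \emph{cycle criterion}, proved for safe GTA in~\cite[Theorem~13]{AGGS24}, is the following statement.
\begin{quote}
Let a non-empty sequence $\sigma$ of transitions lead from $(q,Z)$ to $(q,Z')$ in the zone graph, with non-empty zones, $(q,Z)\preceq(q,Z')$ and $(q,Z')\preceq(q,Z)$. Suppose that every future clock is released in $\sigma$ or equals $-\infty$ in some valuation of $Z'$. Then $\sigma^\omega$ can be executed from some valuation of $Z$.
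\end{quote}

\begin{theorem}\label{thm:cycle}
The cycle criterion holds for all GTA that respect a signature if and only if no edge of the signature joins two free clocks.
\end{theorem}

\begin{proof}
Suppose that no edge joins two free clocks. Let $\pi$ lead to $(q,Z)$, and let $R$ be the set of future clocks not released in $\sigma$. We begin as in~\cite{AGGS24}. By~\cite[Lemma~12]{AGGS24}, which holds for all zones, some $u_0\in Z'$ has all clocks of $R$ at $-\infty$.

Suppose that $u_\ell\in Z'$ has $R$ at $-\infty$ and can execute $\sigma^\ell$. It has a $\sigma$-predecessor in $Z$, which also has $R$ at $-\infty$. That predecessor is simulated by some $u_{\ell+1}\in Z'$. Then $u_{\ell+1}$ has $R$ at $-\infty$ and can execute $\sigma^{\ell+1}$. So for every $\ell$ there is a run along $\pi\sigma^\ell$ in which the clocks of $R$ are $-\infty$ from the end of $\pi$ on.

Let $\Aa'$ be the lasso-shaped GTA that executes $\pi$ and then repeats $\sigma$, testing at the beginning of $\sigma$ that the clocks of $R$ are $-\infty$. It has runs with arbitrarily many transitions. By $(\ast)$, the machine $\Bb$ built from $\Aa'$ in Proposition~\ref{prop:elim} can follow all of them.

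Here $K=\emptyset$, so $\Bb$ has a finite bisimulation quotient. This quotient must have a reachable cycle that simulates at least one transition of $\Aa'$. Hence $\Bb$ has an infinite run that follows $\pi\sigma^\omega$. Along this run every $S_n$ is solvable, and every instance dies.

Substitute $\theta_\alpha$ for the deadline of each guarded instance. No constraint now relates two unknowns. The finitely many constraints on any one unknown follow from some $S_n$, so they can be satisfied. Thus $S$ is solvable, whether or not time diverges. This gives a run along $\pi\sigma^\omega$, and its valuation after $\pi$ belongs to $Z$.

For the converse, let an edge join two free clocks $x$ and $z$. Keep all other future clocks at $-\infty$. Take one state $q$, a history clock $h$, the initial guard $h=0\wedge x-z=0$, and a loop $\sigma$ with the program
\[
  h=1;\ [h];\ [z];\ x-z=0;\ [x];\ x-z=0 .
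\]
The initial zone is $Z=\{\,0\le h<+\infty,\ -\infty<x=z\le0\,\}$, and $\sigma$ leads from $(q,Z)$ to $(q,Z)$. Both $x$ and $z$ are released, so the hypotheses of the criterion hold. However, the deadline of $x$ is finite and never changes, while consecutive iterations are one time unit apart. So no valuation of $Z$ can execute $\sigma^\omega$.
\end{proof}

\section{Conclusion}

We have located the decidability frontier of GTA liveness for all signatures. Free clocks are harmless as long as they are compared with one another only by order. A metric comparison between two of them provides one counter. Connecting that counter to any further future clock, or adding a second counter, makes liveness $\Sigma^1_1$-complete. The cycle criterion stops being valid earlier, as soon as two free clocks may be compared at all.

Two questions remain open. A signature allows both directions of a comparison, and all constants on a metric edge. Our upper bound applies to any restriction of a tame signature, but we have not classified the restrictions of other signatures to one-sided comparisons or to fixed non-zero offsets. Also, our decision procedure is based on regions, and we have not shown that a zone exploration terminates for the new classes. A practical zone-based algorithm for order comparisons would have to combine the cycle criterion with a test such as that of Lemma~\ref{lem:break}.

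\end{document}
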